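\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts,mathtools}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cals}{\mathcal{S}}
\newcommand{\call}{\mathcal{L}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\calv}{\mathcal{V}}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\vep}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\PM}{\mathrm{PM}}
\newcommand{\jb}[1]{\langle #1\rangle}
\allowdisplaybreaks

\begin{document}
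\title[Convolution roots and local subexponentiality]{Convolution roots of locally subexponential distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Embrechts and Goldie conjectured that convolution equivalence, and with it local subexponentiality on the half line, passes from $F^{*N}$ to $F$. Watanabe disproved the conjecture. We determine exactly how far it fails. If $F$ has a finite moment of order $\alpha>0$ and some convolution power of $F$ is locally subexponential, then so is $F^{*n}$ for every $n\ge 1+\lceil 1/(2\alpha)\rceil$. For every $\alpha$ this bound is attained on the half line. Thus under a moment of order $1/2$ only $F$ itself can fall outside the class, while without moments the first locally subexponential power can be of any order. The proofs reduce the problem to spectral synthesis. We apply the results to convolution equivalent distributions, and we find all light-tailed counting variables for which local subexponentiality passes from a randomly stopped sum to its summands.
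\end{abstract}
\keywords{convolution root, local subexponentiality, $\Delta$-subexponentiality, convolution equivalence, spectral synthesis, randomly stopped sum}
\subjclass[2020]{60E05, 60G50, 43A45}
\maketitle

\section{Introduction}

The convolution root problem asks whether a tail property of $F^{*N}$ is inherited by $F$. It goes back to Embrechts et al.\ \cite{EGV}, who solved it affirmatively for subexponential distributions on the half line in their study of infinitely divisible laws. The two-sided case is due to Watanabe \cite{W08}. Embrechts and Goldie \cite{EG} conjectured the same for the convolution equivalent class $\cals(\gamma)$, $\gamma>0$. After exponential tilting this is a statement about the locally subexponential class $\cals_{loc}$ \cite{WY10}. The conjecture stood for more than thirty years, until Watanabe \cite{W19} found $F\notin\cals_{loc}$ with $F^{*2}\in\cals_{loc}$.

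Attention then turned to hypotheses that restore the conclusion, such as a zero-free characteristic function \cite{W19} or monotonicity of the root \cite{W19,W22,M,MW}; see in particular Matsui and Watanabe \cite[Section 3 and Remark 3.6]{MW}. These results leave open what can be said about a general root. As far as we know, it was not even decided whether $F^{*3}\in\cals_{loc}$ forces $F^{*2}\in\cals_{loc}$.

In this paper we answer this question for all powers. Define the \emph{index} of $F$ by
\[
\ind F:=\inf\{n\ge1: F^{*n}\in\cals_{loc}\}.
\]
We show that $F^{*n}\in\cals_{loc}$ for all $n\ge\ind F$. Our main result is that for every $\alpha>0$
\begin{equation}\label{eq:main}
\max\Big\{\ind F:\ \ind F<\infty,\ \int_\R|x|^\alpha F(dx)<\infty\Big\}=1+\Big\lceil\frac1{2\alpha}\Big\rceil .
\end{equation}
In particular, $F^{*N}\in\cals_{loc}$ implies $F^{*2}\in\cals_{loc}$ under a moment of order $1/2$, and no smaller moment suffices. Every positive integer occurs as an index. Unlike monotonicity of the root, the moment condition can be read off from $F^{*N}$.

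The proof has three parts. Firstly, we show that the index is the least $n$ such that $F^{*(n-1)}$ annihilates all limiting oscillations of the tail of $F$ (Section \ref{sec:profiles} and Theorem \ref{thm:criterion}). This is a problem of spectral synthesis, and the upper bound in \eqref{eq:main} then follows from the classical argument of Beurling and Pollard. Secondly, we construct counterexamples to synthesis that are generating functions of probability distributions and have any prescribed moment below the critical order. Thirdly, we turn any such counterexample into a convolution root of large index. These two constructions, stated in Section \ref{sec:equations}, are the main work. The main theorems are in Section \ref{sec:main}. Section \ref{sec:application} treats $\cals(\gamma)$ and randomly stopped sums, and the proofs are collected in Sections \ref{sec:proofs} and \ref{sec:proofs2}.

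We now give the definitions and place our results among the earlier ones. Write $\Delta=(0,c]$ with $c>0$ and $F(x+\Delta)=F(x,x+c]$. Asymptotic relations refer to $+\infty$.

\begin{definition}
$(\mathrm{i})$ A measurable, eventually positive function $g\ge0$ is in $\call$ if $g(x+y)\sim g(x)$ for each $y$. A function $g\ge0$ is almost decreasing if $g(x+y)\le Cg(x)$ for some $C$, all large $x$ and all $y>0$.\\
$(\mathrm{ii})$ $F\in\call_\Delta$ if $F(x+\Delta)\in\call$, and $F\in\cals_\Delta$ if in addition $F^{*2}(x+\Delta)\sim2F(x+\Delta)$ \cite{AFK}.\\
$(\mathrm{iii})$ $\call_{loc}=\bigcap_\Delta\call_\Delta$ and $\cals_{loc}=\bigcap_\Delta\cals_\Delta$. Further, $F\in\cald_{loc}$ if $F(x+\Delta)$ is almost decreasing for every $\Delta$.\\
$(\mathrm{iv})$ $F\in\cals_{ac}$ if $F$ has a density $f\in\call$ with $f^{*2}(x)\sim2f(x)$.
\end{definition}

For $g\in\call$ the relation $g(x+y)\sim g(x)$ holds locally uniformly in $y$, and $e^{\vep x}g(x)\to\infty$ for all $\vep>0$ \cite[Chapter 1]{BGT}. We use these facts without comment. They give $\cals_{ac}\subset\cals_{loc}\subset\cals_\Delta$.

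\begin{table}[htb]
\centering
\caption{The index of $F$, given that $F^{*N}\in\cals_{loc}$}\label{table}
{\small\renewcommand\arraystretch{1.3}
\begin{tabular}{|l|l|l|}\hline
further hypothesis & conclusion & source\\ \hline\hline
$F\in\call_{loc}$ $(\dagger)$ & $\ind F=1$ & \cite{EG,Pakes}\\ \hline
$\wh F$ has no zero $(\dagger)$ & $\ind F=1$ & \cite{W19}\\ \hline
$F$ monotonic, $F^{*N}\in\cald_{loc}$ & $\ind F=1$ & \cite{W22,MW}\\ \hline
none & $\ind F=2$ occurs & \cite{W19}\\ \hline\hline
$F$ on $\R_+$, $F^{*N}\in\cald_{loc}$ & $\ind F\le2$ & Theorem \ref{thm:upper}\\ \hline
moment of order $\alpha$ & $\ind F\le1+\lceil1/(2\alpha)\rceil$, sharp & Corollary \ref{cor:exact}\\ \hline
none & every value occurs & Corollary \ref{cor:exact}\\ \hline
\end{tabular}}
\end{table}

In Table \ref{table}, $\wh F(\xi)=\int e^{\ii\xi x}F(dx)$, and ``monotonic'' means that each $F(x+\Delta)$ is asymptotic to a non-increasing function. The results marked $(\dagger)$ were obtained for $\cals(\gamma)$, so they apply when the left tail of $F$ has an exponential moment. For roots of densities see also \cite{WY17,M}.

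We close with some notation. Lebesgue measure is denoted by $\Lambda$, and convergence of measures on $\R$ is vague convergence. We put $F^{*0}=\delta_0$ and $\jb n=1+|n|$. For a random variable $\tau$ on $\Z_+$ let $F^{*\tau}=\sum_n\P(\tau=n)F^{*n}$, and call $\tau$ light-tailed if $\E[(1+\delta)^\tau]<\infty$ for some $\delta>0$. Measures on $\Z$ are identified with sequences.

\section{Limit profiles of convolution powers}\label{sec:profiles}

A root of a locally subexponential distribution need not be long-tailed, but it still obeys the principle of a single big jump. The following definition expresses this.

\begin{definition}
Let $g\in\call$. A distribution $F$ on $\R$ is \emph{controlled} by $g$ if $F(x,x+1]=O(g(x))$ and
\begin{equation}\label{eq:control}
\lim_{A\to\infty}\limsup_{x\to\infty}\frac1{g(x)}\int_{|y|>A,\ y\le2x/3}g(x-y)F(dy)=0 .
\end{equation}
In this case a \emph{profile} of $F$ is a limit $m$ of $F(x_j+\cdot)/g(x_j)$ along some sequence $x_j\to\infty$.
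\end{definition}

Every sequence tending to infinity has a subsequence along which a profile exists, and every profile satisfies $\sup_ym(y,y+1]<\infty$. Subsequential limits of this kind go back to Teugels \cite{Teugels}, and Watanabe \cite{W19} combined them with Wiener's theorem. If $G\in\call_{loc}$, then $G(x,x+c]\sim cG(x,x+1]$, for rational $c$ by additivity and for all $c$ by monotonicity. Hence
\begin{equation}\label{eq:flat}
G(x+\cdot)/G(x,x+1]\to\Lambda .
\end{equation}
Conversely, if $g\in\call$ and $a>0$, the relations $G(x+\cdot)/g(x)\to a\Lambda$ and $G^{*2}(x+\cdot)/g(x)\to2a\Lambda$ imply $G\in\cals_{loc}$.

\begin{lemma}\label{lem:control}
Let $H\in\cals_\Delta$, and suppose that $H\ge F*\rho$ for some non-zero positive measure $\rho$. Then $F$ is controlled by $g(x)=H(x+\Delta)$.
\end{lemma}

\begin{lemma}\label{lem:powers}
Let $F$ be controlled by $g$ and have the profile $m$ along $(x_j)$. Then for $n\ge1$ and for light-tailed $\tau$,
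\[
\frac{F^{*n}(x_j+\cdot)}{g(x_j)}\to n\,m*F^{*(n-1)},\qquad
\frac{F^{*\tau}(x_j+\cdot)}{g(x_j)}\to m*\sum_{n\ge1}n\P(\tau=n)F^{*(n-1)} .
\]
\end{lemma}

Neither lemma needs monotonicity or a separate condition on the left tail.

\section{Bounded solutions of convolution equations}\label{sec:equations}

Lemma \ref{lem:powers} leads to the following question. If a bounded function is annihilated by some power of $F$, by which lower power is it already annihilated?

\begin{proposition}[synthesis]\label{prop:synthesis}
Let $v\in L^\infty(\R)$ and $v*F^{*M}=0$ for some $M\ge0$.\\
$(\mathrm{i})$ If $k\ge1$ and $F(\{|y|>x\})=O(x^{-1/(2k)})$, then $v*F^{*k}=0$.\\
$(\mathrm{ii})$ If $\int_{-\infty}^0|x|^{1/2}F(dx)<\infty$ and $F(x,x+1]=O(g(x))$ for an integrable, almost decreasing $g$, then $v*F=0$.
\end{proposition}

The exponent in $(\mathrm{i})$ is optimal, even for distributions on $\Z_+$.

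\begin{proposition}[failure of synthesis]\label{prop:failure}
Let $k\ge1$ and $0<\beta<1/(2k)$. There are a distribution $p$ on $\Z_+$ with $\sum_nn^\beta p_n<\infty$ and a bounded sequence $u$ on $\Z$ such that
\begin{equation}\label{eq:failure}
p^{*k}*u\ne0,\qquad p^{*(k+1)}*u=0 .
\end{equation}
\end{proposition}

\begin{remark}
Proposition \ref{prop:synthesis} is classical in substance. Part $(\mathrm{i})$ is the Beurling--Pollard argument \cite{Pollard,Kahane70}, and part $(\mathrm{ii})$ is Beurling's contraction argument \cite{Beurling}. We include the short proofs. Summable sequences $p$ satisfying \eqref{eq:failure} exist by the work of Malliavin \cite{Malliavin}; see \cite[Section 7.6]{Rudin}. The optimality of the exponent $1/2$ in the H\"older scale is also classical; see \cite{Kahane67,Kahane70} and the tensor methods of \cite{Varopoulos}. We need more: a moment of order $\beta$, which is stronger than H\"older continuity of $\wh p$, the optimal exponent for every $k$, and non-negative one-sided coefficients. We know of no source for this and give a direct construction.
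\end{remark}

The last two results of this section convert \eqref{eq:failure} into an oscillating tail.

\begin{lemma}[subexponential majorant]\label{lem:majorant}
Let $0<\alpha<\beta\le1$, and let $p$ be a distribution on $\Z_+$ with a finite moment of order $\beta$. There is a positive sequence $(g_n)_{n\ge0}$ such that $\sum_n\jb n^\alpha g_n<\infty$, $p_n=o(g_n)$, $g_{n+1}\sim g_n$ and
\begin{equation}\label{eq:twobig}
\lim_{A\to\infty}\sup_n\frac1{g_n}\sum_{A<j<n-A}g_jg_{n-j}=0 .
\end{equation}
\end{lemma}

\begin{proposition}[realization]\label{prop:realize}
Let $p$ and $g$ be as in Lemma \ref{lem:majorant}, and let \eqref{eq:failure} hold for a bounded $u$. There are a distribution $F_0$ on $\Z_+$, a constant $a>0$ and a bounded real sequence $Y$ on $\Z$ such that, as $n\to+\infty$,
\[
F_0\{n\}=ag_n(1+Y(n)+o(1)),\qquad F_0^{*(k+1)}*Y(n)\to0,\qquad F_0^{*k}*Y(n)\not\to0 .
\]
\end{proposition}

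\section{Main results}\label{sec:main}

\subsection{Characterization and upper bounds}

\begin{theorem}\label{thm:criterion}
Let $F$ be a distribution on $\R$ with $F^{*N}\in\cals_{loc}$. Then $F$ is controlled by $g(x)=F^{*N}(x,x+1]$, and for each $n\ge1$ the following are equivalent.\\
$(\mathrm{i})$ $F^{*n}\in\cals_{loc}$,\qquad $(\mathrm{ii})$ $F^{*n}\in\call_{loc}$,\\
$(\mathrm{iii})$ $F^{*n}(x+\Delta)\sim(n/N)F^{*N}(x+\Delta)$ for every $\Delta$,\\
$(\mathrm{iv})$ $(Nm-\Lambda)*F^{*(n-1)}=0$ for every profile $m$ of $F$,\\
$(\mathrm{v})$ $n\ge\ind F$.
\end{theorem}

\begin{theorem}\label{thm:upper}
Let $F$ be a distribution on $\R$ with $F^{*N}\in\cals_{loc}$ for some $N$.\\
$(\mathrm{i})$ If $k\ge1$ and $F(\{|y|>x\})=O(x^{-1/(2k)})$, then $F^{*n}\in\cals_{loc}$ for all $n\ge k+1$.\\
$(\mathrm{ii})$ If $F^{*N}\in\cald_{loc}$ and $\int_{-\infty}^0|x|^{1/2}F(dx)<\infty$, then $F^{*n}\in\cals_{loc}\cap\cald_{loc}$ for all $n\ge2$.\\
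$(\mathrm{iii})$ If $\wh F$ has no real zero, then $F\in\cals_{loc}$.\\
If $F$ has no atoms or is concentrated on $c\Z$, then $(\mathrm{i})$ also holds with $\cals_\Delta$ in place of $\cals_{loc}$ in both the hypothesis and the conclusion.
\end{theorem}

Part $(\mathrm{iii})$ is Watanabe's result \cite{W19} without the exponential moment on the left.

\subsection{Optimality}
One family of examples serves for $\cals_\Delta$, $\cals_{loc}$ and $\cals_{ac}$ at the same time.

\begin{theorem}\label{thm:lower}
Let $k\ge1$ and $0<\alpha<1/(2k)$. There is a distribution $F$ on $\R_+$, with a bounded density and a finite moment of order $\alpha$, such that
\[
F^{*n}\in\cals_{ac}\ \text{ for all }n\ge k+2,\qquad F^{*n}\notin\call_\Delta\ \text{ for all }n\le k+1\text{ and all }\Delta .
\]
There is also a distribution $F_0$ on $\Z_+$, with a finite moment of order $\alpha$, such that $F_0^{*n}\in\cals_{(0,1]}$ if and only if $n\ge k+2$.
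\end{theorem}

\begin{corollary}\label{cor:exact}
Formula \eqref{eq:main} holds for every $\alpha>0$, and the maximum is attained by a distribution on $\R_+$ with a bounded density. Every positive integer is the index of a distribution on $\R_+$.
\end{corollary}

\begin{remark}
Theorem \ref{thm:upper} has no analogue for $\cals_{ac}$, because of local singularities. Let $F$ be the convolution of the gamma law with shape $1/N$, a Poisson law, and the compound Poisson law with L\'evy density $(1+x)^{-s}$ on $\R_+$, where $s>1$ is arbitrary. In $F^{*N}$ the first two factors together have a density bounded by $Ce^{-x}$. The third is an atom at $0$ plus a bounded density asymptotic to $Nx^{-s}$, by Kesten's bound \cite[Theorem 4.11]{FKZ}. So $F^{*N}$ has a density asymptotic to $Nx^{-s}$, which is subexponential and almost decreasing. For $n<N$ the density of $F^{*n}$ is essentially unbounded near every positive integer, and hence is not in $\call$. Since $F$ is infinitely divisible, this also gives a negative answer to the part about densities of the Problem in \cite[Section 4.2]{MW}.
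\end{remark}

\section{Application}\label{sec:application}

\subsection{Convolution equivalent distributions}
Let $\gamma>0$, $\ov G(x)=G(x,\infty)$ and $M_G=\int e^{\gamma x}G(dx)$. We write $G\in\call(\gamma)$ if $e^{\gamma x}\ov G(x)\in\call$, and $G\in\cals(\gamma)$ if in addition $M_G<\infty$ and $\ov{G^{*2}}(x)\sim2M_G\ov G(x)$. The following is the corrected form of the conjecture of Embrechts and Goldie.

\begin{theorem}\label{thm:gamma}
Let $\gamma,\alpha>0$ and $n_\alpha=1+\lceil1/(2\alpha)\rceil$.\\
$(\mathrm{i})$ If $G^{*N}\in\cals(\gamma)$ for some $N$ and $\int_0^\infty x^\alpha e^{\gamma x}G(dx)<\infty$, then $G^{*n}\in\cals(\gamma)$ for all $n\ge n_\alpha$.\\
$(\mathrm{ii})$ Some $G$ on $\R_+$ satisfies the hypotheses of $(\mathrm{i})$ and has $G^{*n}\notin\call(\gamma)$ for all $n<n_\alpha$.\\
$(\mathrm{iii})$ If $G^{*N}\in\cals(\gamma)$ and $e^{\gamma x}\ov{G^{*N}}(x)$ is almost decreasing, then $G^{*n}\in\cals(\gamma)$ for all $n\ge2$.
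\end{theorem}

\subsection{Randomly stopped sums}
The root problem also makes sense for a random number of summands. In that form it has a complete answer in terms of the generating function.

\begin{theorem}\label{thm:random}
Let $\tau$ be light-tailed with $\P(\tau\ge1)>0$, and let $\varphi(w)=\E[w^\tau]$. If $F\in\cals_{loc}$, then $F^{*\tau}\in\cals_{loc}$ and $F^{*\tau}(x+\Delta)\sim\E[\tau]F(x+\Delta)$. Moreover, the following are equivalent.\\
$(\mathrm{i})$ For every $F$ on $\R$, $F^{*\tau}\in\cals_{loc}$ implies $F\in\cals_{loc}$.\\
$(\mathrm{ii})$ For every $F$ on $\R_+$, $F^{*\tau}\in\cals_{loc}$ implies $F\in\cals_{loc}$.\\
$(\mathrm{iii})$ $\varphi'(w)\ne0$ for all complex $w$ with $|w|<1$.
\end{theorem}

Poisson and negative binomial variables satisfy $(\mathrm{iii})$. These cases are treated in \cite[Corollary 4.4 and Theorem 5.1]{MW}, where two-sided distributions are assumed to be almost decreasing. A binomial variable with at least two trials satisfies $(\mathrm{iii})$ exactly when its success probability is at most $1/2$. A non-vanishing derivative is a familiar sufficient condition in the Banach algebra approach to sequences (cf.\ \cite{CNW,EO}), and sufficient conditions for $\cals(\gamma)$ are given in \cite{W08}.

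\section{Proofs for Sections \ref{sec:profiles} and \ref{sec:equations}}\label{sec:proofs}

The letter $C$ denotes a positive constant that may change from line to line.

\begin{proof}[Proof of Lemma \ref{lem:control}]
Choose $a$ with $b:=\rho[-a,a]>0$. Then $bF(x,x+1]\le H(x-a,x+1+a]=O(g(x))$. For large $x$ we have $g(x-y)\le2g(x-y-z)$ whenever $y\le2x/3$ and $|z|\le a$. Let $Y_1,Y_2$ be independent with law $H$. For fixed $A$ and large $x$,
\begin{align*}
b\int_{|y|>A+a,\ y\le2x/3}g(x-y)F(dy)&\le2\int_{|y|>A,\ y\le2x/3+a}g(x-y)H(dy)\\
&\le2\P(Y_1+Y_2\in x+\Delta,\ |Y_1|>A,\ |Y_2|>A).
\end{align*}
The last probability equals
\[
H^{*2}(x+\Delta)-2\int_{[-A,A]}g(x-y)H(dy)=(2-2H[-A,A]+o(1))g(x),
\]
and \eqref{eq:control} follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:powers}]
Let $X_1,X_2,\dots$ be independent with law $F$, and let $S_n$ be their partial sums. Put $a_n(x)=F^{*n}(x,x+1]$. Let $b_{n,A}(x)$ be the probability that $S_n\in(x,x+1]$ and $|X_i|>A$ for at least two $i\le n$. If $n\ge2$, $x\ge3$ and $S_n\le x+1$, the smallest summand is at most $2x/3$. Hence
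\begin{align*}
a_n(x)&\le n\int_{y\le2x/3}a_{n-1}(x-y)F(dy),\\
b_{n,A}(x)&\le n\int_{|y|>A,\ y\le2x/3}a_{n-1}(x-y)F(dy)+n\int_{|y|\le A}b_{n-1,A}(x-y)F(dy).
\end{align*}
Since $b_{1,A}=0$, induction and \eqref{eq:control} give $a_n=O(g)$ and $\lim_A\limsup_xb_{n,A}(x)/g(x)=0$.

Let $\phi\in C_c(\R)$, and let $F_A$ be the restriction of $F$ to $[-A,A]$. For large $j$, the event that at most one $|X_i|$ exceeds $A$ contributes
\[
\frac n{g(x_j)}\iint\phi(y+z-x_j)F(dy)F_A^{*(n-1)}(dz)
\]
to $\E[\phi(S_n-x_j)]/g(x_j)$. This tends to $n\int\phi\,d(m*F_A^{*(n-1)})$. Letting $A\to\infty$ proves the first assertion.

For the second we need a bound of Kesten type. Let $\vep>0$ and $a=F(-\infty,0)$. By \eqref{eq:control} there is $x_0\ge3$ such that for $x\ge x_0$ we have $a_1(x)\le Cg(x)$ and
\[
\int_{y<0}g(x-y)F(dy)\le(a+\vep)g(x),\qquad\int_{0\le y\le2x/3}g(x-y)F(dy)\le(1-a+\vep)g(x).
\]
Let $n\le x/(x_0+1)$. By symmetry, $a_n(x)\le n\sum_{l<n}\binom{n-1}l\P(B_l)$. Here $B_l$ is the event that $S_n\in(x,x+1]$, that $X_n$ is a largest summand, and that the negative summands are exactly $X_1,\dots,X_l$. On $B_l$ we have $X_n\ge x_0+1$, so $x-S_i\ge x_0$ for all $i<n$. For $l<i<n$ we also have $x-S_{i-1}\ge2X_i-1$, so $X_i\le2(x-S_{i-1})/3$. Integrating out $X_n,X_{n-1},\dots,X_1$ in this order gives $\P(B_l)\le C(a+\vep)^l(1-a+\vep)^{n-1-l}g(x)$. Thus
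\[
a_n(x)\le Cn(1+2\vep)^{n-1}g(x),\qquad n\le x/(x_0+1).
\]
Since $\P(\tau>x/(x_0+1))=o(g(x))$, dominated convergence with a small $\vep$ completes the proof.
\end{proof}

We use Wiener's theorem in the following form \cite[Section 7.2]{Rudin}. Let $\rho$ be a finite measure, $v\in L^\infty$ and $v*\rho=0$. Then $v*h=0$ for every $h\in L^1$ such that $\wh h$ has compact support in $\{\wh\rho\ne0\}$. In particular, the distributional Fourier transform $\wh v$ is supported in $\{\wh\rho=0\}$.

\begin{proof}[Proof of Proposition \ref{prop:synthesis}]
$(\mathrm{i})$ After convolving $v$ with a band-limited approximate identity, we may assume that $\wh v$ has compact support $Z\subset\{\wh F=0\}$. Let $w$ be a Schwartz function with $w(0)=1$ and with $\wh w$ supported in $[-1,1]$. Put $v_R(x)=v(x)w(x/R)$. Then $\|v_R\|_2\le CR^{1/2}$, and $\wh{v_R}$ is supported in the closed $1/R$-neighbourhood $Z_R$ of $Z$. The tail condition gives
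\[
|\wh F(\xi+t)-\wh F(\xi)|\le\int\min(2,|ty|)F(dy)\le C|t|^{1/(2k)},
\]
so $|\wh F|^k\le CR^{-1/2}$ on $Z_R$. By Fourier inversion and the Cauchy--Schwarz inequality,
\[
|v_R*F^{*k}(x)|\le\int_{Z_R\setminus Z}|\wh{v_R}|\,|\wh F|^k\,d\xi\le C\Lambda(Z_R\setminus Z)^{1/2}\to0\qquad(R\to\infty).
\]
The left side tends to $|v*F^{*k}(x)|$.

$(\mathrm{ii})$ Let $I_0=[-1,1]$ and $I_j=\{2^{j-1}<|x|\le2^j\}$. On $I_j$ we have $|e^{\ii tx}-1|\le\min(2,2^jt)$, and for $j\ge1$ this quantity is bounded below when $2^{-j-1}\le t\le2^{-j}$. By Plancherel's theorem, for $h\in L^2$ the expression
\[
\mathcal N(h):=\|\wh h\|_2+\int_0^1t^{-3/2}\|\wh h(\cdot+t)-\wh h\|_2\,dt
\]
is therefore comparable to $\sum_j2^{j/2}\|h{\bf 1}_{I_j}\|_2$. In particular $\|h\|_1\le C\mathcal N(h)$.

Take $h=F*\phi$ with $\phi\in C_c(\R)$. For large $j$, almost decrease on the right and Minkowski's inequality on the left give
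\[
2^{j/2}\|h{\bf 1}_{I_j}\|_2\le C\int_{2^{j-3}}^{2^{j-2}}g(x)\,dx+C2^{j/2}F(-2^{j+1},-2^{j-2}).
\]
Hence $\mathcal N(h)<\infty$. Define $h_\vep$ by $\wh{h_\vep}=\wh h\min(1,\vep/|\wh h|)$. The projection of the plane onto a disc is a contraction, so dominated convergence yields $\mathcal N(h_\vep)\to0$ as $\vep\to0$. Thus $\|h_\vep\|_1\to0$. The function $\wh h-\wh{h_\vep}$ is supported in the compact set $\{|\wh h|\ge\vep\}\subset\{\wh F\ne0\}$. By Wiener's theorem $v*h=v*h_\vep\to0$, and $\phi$ was arbitrary.
\end{proof}

We prepare two lemmas for Proposition \ref{prop:failure}. Let $\T=\R/\Z$ and $z=e^{2\pi\ii x}$. Denote by $A_\beta$ the algebra of functions $f=\sum_{n\in\Z}f_nz^n$ with $\|f\|_\beta:=\sum_n\jb n^\beta|f_n|<\infty$. The dual of $A_0$ is the space of pseudomeasures, with norm $\|T\|_{\PM}=\sup_n|\langle T,z^n\rangle|$. For measures this norm is at most the total variation. The product $fT$ is defined by $\langle fT,h\rangle=\langle T,fh\rangle$. For an integer $q\ge16$ put
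\[
\Sigma=\Z\cap[q/8,q/4],\qquad K=\Big\{\sum_{j\ge1}d_jq^{-j}:d_j\in\Sigma\Big\}\subset\Gamma:=[1/8,1/3].
\]
Note that $qK\subset K$ modulo $1$.

\begin{lemma}\label{lem:core}
Let $k\ge1$ and $0<\beta<1/(2k)$. For a suitable $q$ there are $f\in A_\beta$ and a pseudomeasure $T$, which is a weak$^*$ limit of measures on $K$, such that $f^kT\ne0$ and $f^{k+1}T=0$.
\end{lemma}

We first describe the idea for $k=1$. Consider the linear function $f=\sum_i(-2)^{-i}N_i$ of coordinates $N_i$, and let $\partial_i$ be the partial derivatives at the origin. Formally,
\[
\partial_0=\sum_{i\ge0}(-2)^i(\partial_i+2\partial_{i+1}).
\]
Each term on the right is a derivative along a line on which $f=0$, and yet $\partial_0f=1$. We let $N_i$ count certain ``switches'' encoded in the digits of $x$, in such a way that the series makes sense in the norm $\|\cdot\|_{\PM}$. The optimal exponent comes from a layout reminiscent of secret sharing. One switch depends on a small fraction of the digits, while any large set of switches involves almost all of them.

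\begin{proof}
Choose $r$ and $q$ so large that $\kappa:=4^{-1/r}\log|\Sigma|/\log q>2k\beta$. Next choose an even integer $J$ with $r/k+\beta(J+1)<\kappa J/(2k)$, and then $L>0$ with
\begin{equation}\label{eq:parameters}
q^{L(r/k+\beta(J+1))}<2<q^{L\kappa J/(2k)} .
\end{equation}
Put $M=J^r$. All constants below may depend on these parameters.

\medskip\noindent
{\bf Step 1: blocks, switches and labels.}
Split the digit positions into consecutive blocks, the $\ell$th of which has length $\ell$ and ends at $s_\ell=\ell(\ell+1)/2$. Let $K_\ell$ be the set of sums $\sum_{s_{\ell-1}<j\le s_\ell}d_jq^{-j}$ with $d_j\in\Sigma$. Each $x\in K$ has a unique representation $\sum_\ell x_\ell$ with $x_\ell\in K_\ell$, and we identify $K$ with $\prod_\ell K_\ell$. The PM norm of a measure on a subproduct means that of its image in $\T$ under summation of the coordinates. Tensor products then become convolutions, so the norm is submultiplicative.

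Block $\ell$ has \emph{colour} $\nu\in\{1,\dots,k\}$ if $\ell\equiv\nu\pmod k$. Let $i_0$ be a large integer. For a \emph{level} $i\ge i_0$ and $1\le t\le J$ define the \emph{zone}
\[
Z(\nu,i,t)=\{\ell\equiv\nu:\ tLi<s_\ell\le(t+1)Li\}.
\]
It consists of $O(\sqrt i)$ blocks, each of length $O(\sqrt i)$, and their total length is $Li/k+O(\sqrt i)$. A \emph{switch} is a symbol $v=(\nu,i,t_1,\dots,t_r)$ with $1\le t_j\le J$, and we put $B(v)=\bigcup_jZ(\nu,i,t_j)$. The $M$ switches of colour $\nu$ and level $i$ form the set $\calv_{\nu,i}$. A set of switches is \emph{admissible} if it lies in some $\calv_{\nu,i}\cup\calv_{\nu,i+1}$.

A \emph{label} of block $\ell$ is an admissible set $\Phi$, possibly empty, such that $\ell\in B(v)$ for all $v\in\Phi$. Block $\ell$ is used only at levels $i<s_\ell/L$. So its number of labels is $n_\ell\le C\ell^2$, with $C$ independent of $i_0$.

Let $\lambda_\ell$ be the uniform distribution on $K_\ell$. We claim that for large $\ell$ there is a partition of $K_\ell$ into non-empty sets $K_{\ell,\Phi}$, one for each label, whose uniform distributions $\lambda_{\ell,\Phi}$ satisfy
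\begin{equation}\label{eq:random}
\|\lambda_{\ell,\Phi}-\lambda_\ell\|_{\PM}\le C\ell^3|\Sigma|^{-\ell/2}.
\end{equation}
To see this, give the points of $K_\ell$ independent uniform labels and consider
\[
\Psi_\Phi(w)=|\Sigma|^{-\ell}\sum_{x\in K_\ell}\big(n_\ell{\bf 1}_{\{x\in K_{\ell,\Phi}\}}-1\big)w^{q^{s_\ell}x},\qquad|w|=1 .
\]
This is a polynomial of degree less than $q^\ell$, and $|\Psi_\Phi'|\le n_\ell q^\ell$. For fixed $w$, Hoeffding's inequality gives $|\Psi_\Phi(w)|\le2n_\ell\ell|\Sigma|^{-\ell/2}$ outside an event of probability at most $4e^{-2\ell^2}$. Take a union bound over the labels and the $q^{2\ell}$th roots of unity. For large $\ell$ we find a partition with $\sup|\Psi_\Phi|\le3n_\ell\ell|\Sigma|^{-\ell/2}<1$ for all $\Phi$. The Fourier coefficients of $(1+\Psi_\Phi(1))\lambda_{\ell,\Phi}-\lambda_\ell$ are values of $\Psi_\Phi$, which proves \eqref{eq:random}.

We take $i_0$ so large that all zones are non-empty and the claim applies to every block with a non-empty label. For the other blocks put $K_{\ell,\emptyset}=K_\ell$. A switch $v$ is \emph{on} at $x$ if for at least one $\ell$ the label of $x_\ell$ contains $v$. This depends only on the coordinates in $B(v)$.

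\medskip\noindent
{\bf Step 2: the function.}
Fix a smooth $\chi$ that equals $1$ on $\Gamma$ and is supported in $(0,1/2)$. For $E\subset K_\ell$ put
\[
\psi_E(x)=\sum_{y\in E}\sum_{j\in\Z}\chi\big(q^{s_\ell}(x-y)-jq^\ell\big).
\]
Then $\psi_E(x)={\bf 1}_E(x_\ell)$ on $K$. Each inner sum has frequencies $nq^{s_{\ell-1}}$, $n\in\Z$, with coefficients of modulus $q^{-\ell}|\wh\chi(-2\pi nq^{-\ell})|$. Hence $\|\psi_E\|_0\le Cq^\ell$ and $\|\psi_E\|_\beta\le Cq^{\ell+\beta s_\ell}$.

On $K$, the indicator that $v$ is off is a product of such functions over $\ell\in B(v)$. Let $\eta_v$ be one minus this product. We have $\|\psi\psi'\|_\beta\le\|\psi\|_\beta\|\psi'\|_0+\|\psi\|_0\|\psi'\|_\beta$, because $\jb n^\beta$ is subadditive. Therefore
\[
\|\eta_v\|_\beta\le q^{Li(r/k+\beta(J+1))+o(i)},\qquad v\in\calv_{\nu,i}.
\]
By \eqref{eq:parameters} the functions
\[
f_\nu=\sum_{i\ge i_0}(-2)^{-i}\sum_{v\in\calv_{\nu,i}}\eta_v,\qquad f=f_1+\dots+f_k
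\]
belong to $A_\beta$. On $K$, the function $f_\nu$ depends only on the blocks of colour $\nu$. We also regard it as a function on $\prod_{\ell\equiv\nu}K_\ell$.

\medskip\noindent
{\bf Step 3: measures with prescribed switches.}
In this step and the next we fix $\nu$, and $\ell$ runs over the blocks of colour $\nu$. For $V\subset\calv_{\nu,i}\cup\calv_{\nu,i+1}$ let $V_\ell=\{v\in V:\ell\in B(v)\}$, and define the signed measure
\[
\mu_V=\sum_{(\Phi_\ell)}(-1)^{|V|+\sum_\ell|\Phi_\ell|}\bigotimes_\ell\lambda_{\ell,\Phi_\ell}.
\]
The sum is over all choices $\Phi_\ell\subset V_\ell$ with $\bigcup_\ell\Phi_\ell=V$. It has at most $e^{O(\sqrt i)}$ terms, which bounds the total variation of $\mu_V$. On the support of $\mu_V$, the switches of colour $\nu$ that are on are exactly those in $V$. Summation over subsets and M\"obius inversion give
\begin{equation}\label{eq:moebius}
\begin{gathered}
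\rho_U:=\sum_{V\subset U}(-1)^{|V|}\mu_V=\bigotimes_\ell\sum_{\Phi\subset U_\ell}(-1)^{|\Phi|}\lambda_{\ell,\Phi},\\
\mu_V=\sum_{U\subset V}(-1)^{|U|}\rho_U .
\end{gathered}
\end{equation}
For $U\ne\emptyset$ the total mass of $\rho_U$ is $0$. So each $\mu_V$ has total mass $1$.

Suppose that $U\subset\calv_{\nu,i}\cup\calv_{\nu,i+1}$ and $|U|>M/2$. More than $J^r/4$ of its switches have the same level, and these involve at least $4^{-1/r}J$ different zones of that level. Thus the blocks with $U_\ell\ne\emptyset$, of which there are $O(\sqrt i)$, have total length at least $4^{-1/r}JLi/k-O(\sqrt i)$. For such a block the signs in the corresponding factor of $\rho_U$ sum to zero. By \eqref{eq:random}, this factor has norm at most $C\ell^3|\Sigma|^{-\ell/2}$. The other factors are probability measures. Together with \eqref{eq:parameters} this gives
\begin{equation}\label{eq:small}
\vep_i:=\max_{|U|>M/2}\|\rho_U\|_{\PM}\le q^{-Li\kappa J/(2k)+o(i)},\qquad\sum_i2^i\vep_i<\infty .
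\end{equation}

\medskip\noindent
{\bf Step 4: telescoping.}
For integers $0\le a,b\le M$, let $\sigma_i(a,b)$ be the average of $\mu_V$ over all $V$ consisting of $a$ switches from $\calv_{\nu,i}$ and $b$ switches from $\calv_{\nu,i+1}$. Then $\sigma_i(0,b)=\sigma_{i+1}(b,0)$, and
\begin{equation}\label{eq:value}
f_\nu=(-2)^{-i}(a-b/2)\quad\text{on the support of }\sigma_i(a,b).
\end{equation}
By \eqref{eq:moebius}, $\sigma_i(a,b)=\sum_U(-1)^{|U|}\pi_U(a,b)\rho_U$, where $\pi_U(a,b)$ is the proportion of these $V$ that contain $U$. If $U$ has $s$ and $t$ switches at the two levels, then
\[
\pi_U(a,b)=\binom as\binom bt\Big/\Big(\binom Ms\binom Mt\Big),
\]
which is a polynomial in $(a,b)$ of degree $|U|$. By Lagrange interpolation there are real $\gamma_0,\dots,\gamma_{M/2}$ with $\sum_j\gamma_jP(j)=P'(0)$ for all polynomials $P$ of degree at most $M/2$. Put
\begin{gather*}
D_i=\sum_j\gamma_j\sigma_i(j,0),\qquad E_i=\sum_j\gamma_j\sigma_i(j,2j),\\
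T_{\nu,I}=(-2)^ID_I+\sum_{i_0\le i<I}(-2)^iE_i .
\end{gather*}
Up to sign, the coefficient of $\rho_U$ in $E_i-D_i-2D_{i+1}$ is
\[
\sum_j\gamma_j\big(\pi_U(j,2j)-\pi_U(j,0)-2\pi_U(0,j)\big).
\]
By the chain rule it vanishes when $|U|\le M/2$. Hence $\|E_i-D_i-2D_{i+1}\|_{\PM}\le C\vep_i$. Since $T_{\nu,I+1}-T_{\nu,I}=(-2)^I(E_I-D_I-2D_{I+1})$, \eqref{eq:small} shows that
\begin{equation}\label{eq:bounded}
\sup_I\|T_{\nu,I}\|_{\PM}<\infty .
\end{equation}
On the other hand, $f_\nu E_i=0$ by \eqref{eq:value}. So for each fixed $n\ge1$,
\begin{equation}\label{eq:powersT}
f_\nu^n\,T_{\nu,I}=(-2)^{-(n-1)I}\sum_j\gamma_jj^n\sigma_I(j,0).
\end{equation}
This measure has total variation at most $2^{-(n-1)I+o(I)}$. For $n=1$ its total mass is $\sum_j\gamma_jj=1$.

\medskip\noindent
{\bf Step 5: conclusion.}
The measures $T_I=T_{1,I}\otimes\dots\otimes T_{k,I}$ on $K$ are bounded in the PM norm by \eqref{eq:bounded}. Let $T$ be the weak$^*$ limit of a subsequence. Expand $f^nT_I$ by the multinomial theorem into terms $\bigotimes_\nu f_\nu^{n_\nu}T_{\nu,I}$. By \eqref{eq:bounded} and \eqref{eq:powersT}, a term with some $n_\nu\ge2$ has PM norm at most $2^{-I+o(I)}$. For $n=k+1$ all terms are of this kind, so $f^{k+1}T=0$. For $n=k$ the only other term has all $n_\nu=1$, so $\langle T,f^k\rangle=k!$.
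\end{proof}

\begin{lemma}\label{lem:positive}
Every $f\in A_\beta$ coincides on $K$ with a function $\sum_{n\ge0}p_nz^n\in A_\beta$ such that all $p_n\ge0$.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the cone of polynomials in $z$ with non-negative coefficients, and let $\mathcal I$ be the space of functions in $A_\beta$ that vanish on $\Gamma$. We first show that $\mathcal P+\mathcal I$ is dense in $A_\beta$. If not, the Hahn--Banach theorem gives a non-zero $R\in A_\beta^*$ that annihilates $\mathcal I$ and satisfies $\operatorname{Re}\langle R,z^n\rangle\ge0$ for $n\ge0$. Then $R$ is a Schwartz distribution supported in $\Gamma$. The function $\Theta(w)=\langle R,(1-wz)^{-1}\rangle$ is holomorphic off the arc $\{e^{-2\pi\ii x}:x\in\Gamma\}$ and vanishes at infinity. The function $\Theta^*(w)=\ov{\Theta(\ov w)}$ is holomorphic off the conjugate arc. The two arcs are disjoint and do not contain $1$.

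The Taylor coefficients of $\Theta+\Theta^*$ at $0$ are non-negative. By Pringsheim's theorem its radius of convergence exceeds $1$. Hence $\Theta$ extends to an entire function, and $\Theta=0$. The expansions of $\Theta$ at $0$ and at infinity show that $R=0$, a contradiction.

For each $\zeta\in\{\pm1,\pm\ii\}$ we can therefore write $\zeta z^{-1}=P_\zeta+r_\zeta$ on $\Gamma$, with $P_\zeta\in\mathcal P$ and $\|r_\zeta\|_\beta\le(1+q)^{-\beta}/4$. Given $n\in\Z$, let $Q$ be the least of $1,q,q^2,\dots$ with $Q\ge|n|$. Since $QK\subset\Gamma$ modulo $1$,
\[
\zeta z^n=z^{n+Q}P_\zeta(Qx)+z^{n+Q}r_\zeta(Qx),\qquad x\in K .
\]
The first term belongs to $\mathcal P$. Moreover $\jb{n+Q+lQ}\le(1+q)\jb n\jb l$ for $l\in\Z$, so the two terms have norms at most $C\jb n^\beta$ and $\jb n^\beta/4$. Apply this to the real and imaginary parts of all coefficients of $f$. We obtain $f=P+f'$ on $K$, where $P$ is a power series with non-negative coefficients, $\|P\|_\beta\le C\|f\|_\beta$ and $\|f'\|_\beta\le\|f\|_\beta/2$. Iteration completes the proof.
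\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:failure}]
Take $f$ and $T$ from Lemma \ref{lem:core}, and $P=\sum_np_nz^n$ from Lemma \ref{lem:positive}. Since $T$ is a weak$^*$ limit of measures on $K$, we have $P^jT=f^jT$ for all $j$. Put $u(n)=\langle T,z^{-n}\rangle$. Then $p^{*j}*u(n)=\langle P^jT,z^{-n}\rangle$, which gives \eqref{eq:failure}. In particular $p\ne0$, and we may normalize it.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:majorant}]
Let $\vep=(\beta-\alpha)/3$. Put $b_n=0$ for $n<0$ and
\[
b_n=\theta\sum_{l\ge0}\jb l^{2\vep}p_l\big(1+|n-l|/\jb l^\vep\big)^{-3},\qquad n\ge0 .
\]
Since $\jb n\le\jb l(1+|n-l|/\jb l^\vep)$, we have $\sum_n\jb n^\alpha b_n\le C\theta\sum_l\jb l^\beta p_l$. Choose $\theta>0$ so that this is at most $1/2$. Clearly $b_n\ge\theta\jb n^{2\vep}p_n$ and $b_n\ge C^{-1}\jb n^{-3}$ for $n\ge0$. The inequality $\jb l^\vep+|n-l|\ge\jb n^\vep$ gives $|b_n-b_{n-1}|\le C\jb n^{-\vep}b_n$. Hence $\tilde b_n=nb_n$ satisfies $|\tilde b_n-\tilde b_{n-1}|\le C\jb n^{1-\vep}b_n$.

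Let $h=\sum_{j\ge1}j^{-2}b^{*j}$. Then $h\ge b$, $\sum_n\jb n^\alpha h_n\le1$ and $h*h\le Ch$. The identity $nb^{*j}_n=j(\tilde b*b^{*(j-1)})_n$ yields
\[
|nb^{*j}_n-(n-1)b^{*j}_{n-1}|\le Cj\jb n^{1-\vep}b_n^{*j}.
\]
Sum this with the weights $j^{-2}$, using $b_n^{*j}\le2^{-j}$ for $j>n^{\vep/2}$. We get
\[
|nh_n-(n-1)h_{n-1}|\le C\jb n^{1-\vep}\big(n^{\vep/2}h_n+2^{-n^{\vep/2}}\big)=o(nh_n),
\]
so $h_{n-1}\sim h_n$. Now put $g_n=\jb n^{-\vep}h_n$. For $A<j<n-A$ we have $g_jg_{n-j}\le2A^{-\vep}\jb n^{-\vep}h_jh_{n-j}$, which proves \eqref{eq:twobig}. The other properties are immediate.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:realize}]
We may assume that $u$ is real with $\|u\|_\infty\le1/2$, and that $\sum_ng_n=1/2$. Put $g_n=0$ for $n<0$. For $w_R(n)=(1-|n|/R)^+$ and each $j$,
\[
\|p^{*j}*(uw_R)-w_R\cdot(p^{*j}*u)\|_\infty\le\sum_lp^{*j}_l\min(1,l/R)\to0\qquad(R\to\infty).
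\]
The translates of $p$ span a dense subspace of $c_0(\Z)$. Indeed, if $b\in\ell^1(\Z)$ annihilates them, then $\wh b(-\xi)\wh p(\xi)=0$ for all $\xi$. The boundary function of a non-zero power series cannot vanish on an arc, so $b=0$. Approximating $uw_R$, we obtain $\eta>0$ and finitely supported real sequences $v_i$, $i\ge1$, such that $y_i=p*v_i$ satisfies
\[
\|y_i\|_\infty\le1,\qquad\|p^{*k}*y_i\|_\infty\ge\eta,\qquad\|p^{*(k+1)}*y_i\|_\infty\le2^{-i}.
\]

Lemma \ref{lem:majorant} gives $y_i(n)=o(g_n)$ and $(p*g)_n\sim g_n$. Choose $n_0$ with $(p*g)_n\ge g_n/2$ for $n\ge n_0$. Choose $B_i$ so large that $v_i=0$ and $|p^{*k}*y_i|\le2^{-i}$ outside $[-B_i,B_i]$, and so that, by \eqref{eq:twobig},
\[
|y_i(l)|\le g_l\le2^{-i}\quad\text{and}\quad g_lg_x\le2^{-i}g_{l+x}\qquad\text{for }l,x>B_i .
\]
Then choose integers $x_i>B_i+n_0$ that increase so fast that the windows $W_i=[x_i-B_i,x_i+B_i]$ are disjoint, $g_{x_i}\|v_i\|_1\le2^{-i}$, and $|g_{x_i}/g_n-1|\le2^{-i}$ on $W_i$. Put
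\[
v=g+\frac18\sum_ig_{x_i}v_i(\cdot-x_i),\qquad Y=\frac18\sum_iy_i(\cdot-x_i).
\]
Then $v$ is supported in $\Z_+$, $\|v\|_1<1$, and $\sum_i|y_i(n-x_i)|\le2$ for all $n$.

For $n\ge0$ let $r_i(n)=y_i(n-x_i)(g_{x_i}/g_n-1)$. Our choices give $|r_i(n)|\le2^{-i}$, both on $W_i$ and to its right, while $r_i=0$ to the left of $W_i$. Also $r_i(n)\to0$ as $n\to\infty$. Now
\[
(p*v)_n=(p*g)_n+g_n\Big(Y(n)+\frac18\sum_ir_i(n)\Big).
\]
The last bracket vanishes for $n<n_0$ and has modulus less than $1/2$. Hence $p*v\ge0$ and $(p*v)_n=g_n(1+Y(n)+o(1))$. Define $F_0=a\,p*(\delta_0+v)$, where $a$ is the normalizing constant. Since $p_n=o(g_n)$, the first assertion holds.

The sequence $p^{*(k+1)}*Y$ is the sum of a uniformly convergent series in $c_0(\Z)$, so it tends to $0$. For large $i$ there is $n_i\in W_i$ with $|p^{*k}*y_i(n_i-x_i)|\ge\eta$. By dominated convergence, the terms with other indices contribute $o(1)$ to $p^{*k}*Y(n_i)$. Thus $\limsup_n|p^{*k}*Y(n)|\ge\eta/8$. Finally, $\delta_0+v$ is invertible in $\ell^1(\Z)$, and convolution with a summable sequence preserves the class of bounded sequences that tend to $0$ at $+\infty$. Both conclusions therefore pass from $p$ to $F_0$.
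\end{proof}

\section{Proofs for Sections \ref{sec:main} and \ref{sec:application}}\label{sec:proofs2}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
By Lemma \ref{lem:control}, $F$ is controlled by $g$. Let $m$ be a profile along $(x_j)$, and put $u=Nm-\Lambda$. Lemma \ref{lem:powers} gives
\begin{equation}\label{eq:limit}
F^{*n}(x_j+\cdot)/g(x_j)\to(n/N)\big(\Lambda+u*F^{*(n-1)}\big).
\end{equation}
For $n=N$, comparison with \eqref{eq:flat} yields
\begin{equation}\label{eq:killed}
u*F^{*(N-1)}=0 .
\end{equation}
If $(\mathrm{iv})$ holds for $n$, then it holds for all larger integers. Applying \eqref{eq:limit} to $n$ and $2n$ along subsequences, we obtain $(\mathrm{i})$ and $(\mathrm{iii})$. Each of these implies $(\mathrm{ii})$.

Assume $(\mathrm{ii})$. By \eqref{eq:flat}, the limit in \eqref{eq:limit} is a multiple of $\Lambda$, so $u*F^{*(n-1)}=a\Lambda$ for some real $a$. Convolving with $F^{*(N-1)}$ and using \eqref{eq:killed} gives $a=0$, which is $(\mathrm{iv})$. Thus $(\mathrm{i})$--$(\mathrm{iv})$ are equivalent. Since $(\mathrm{iv})$ passes to larger $n$, they are equivalent to $(\mathrm{v})$.
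\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
For $u$ as above and $\phi\in C_c(\R)$, the function $v=u*\phi$ is bounded, and $v*F^{*(N-1)}=0$ by \eqref{eq:killed}. In case $(\mathrm{i})$, Proposition \ref{prop:synthesis} gives $u*F^{*k}=0$. In case $(\mathrm{ii})$ it gives $u*F=0$, because $g$ is integrable. In case $(\mathrm{iii})$, Wiener's theorem gives $u=0$. The three assertions now follow from Theorem \ref{thm:criterion}, whose part $(\mathrm{iii})$ also transfers the property $\cald_{loc}$.

Now assume only that $F^{*N}\in\cals_\Delta$. By Lemma \ref{lem:control}, $F$ is controlled by $g(x)=F^{*N}(x+\Delta)$. Let $m$ be a profile along $(x_j)$. In the lattice case it suffices to consider $x_j\in c\Z$. Put $v(y)=Nm(y+\Delta)-1$. By Lemma \ref{lem:powers},
\[
F^{*n}(x_j+y+\Delta)/g(x_j)\to(n/N)\big(1+v*F^{*(n-1)}(y)\big)
\]
for all but countably many $y$. For $n\ge2$ this holds for every $y$, since either the limit measure has no atoms or all the measures are concentrated on $c\Z$. Taking $n=N$ gives $v*F^{*(N-1)}=0$ a.e. By Proposition \ref{prop:synthesis} and right continuity, $v*F^{*(n-1)}$ vanishes everywhere for $n\ge k+1$. Hence $F^{*n}(x+\Delta)\sim(n/N)g(x)$ for all these $n$, and $F^{*n}\in\cals_\Delta$ follows.
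\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Choose $\beta\in(\alpha,1/(2k))$, and apply Proposition \ref{prop:failure}, Lemma \ref{lem:majorant} and Proposition \ref{prop:realize} in turn. The resulting $F_0$ has a finite moment of order $\alpha$. By \eqref{eq:twobig} it is controlled by $g(x)=ag_{\lfloor x\rfloor}$.

Every sequence of integers tending to infinity has a subsequence $(x_j)$ along which $Y(x_j+\cdot)$ converges pointwise to a bounded sequence $y$. Put $y^{(n)}=F_0^{*(n-1)}*y$. By Lemma \ref{lem:powers},
\begin{equation}\label{eq:lattice}
F_0^{*n}\{x_j+l\}/g(x_j)\to n\big(1+y^{(n)}(l)\big),\qquad l\in\Z .
\end{equation}
We always have $y^{(k+2)}=0$. Hence $F_0^{*n}\{l\}\sim ng(l)$ and $F_0^{*n}\in\cals_{(0,1]}$ for $n\ge k+2$.

Let $F$ be the convolution of $F_0$ with the uniform distribution on $[0,1)$. The density of $F^{*n}$ is $\sum_lF_0^{*n}\{l\}B_n(x-l)$, where $B_n={\bf 1}_{[0,1)}^{*n}$ satisfies $\sum_lB_n(x-l)=1$. For $n\ge k+2$ this density is asymptotic to $ng(x)$, so $F^{*n}\in\cals_{ac}$.

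By Proposition \ref{prop:realize} we can choose $(x_j)$ so that $y^{(k+1)}\ne0$. We claim that then no $y^{(n)}$ with $n\le k+1$ is periodic. Otherwise $y^{(k+1)}$ is periodic, so it is a finite sum $\sum_\xi a_\xi e^{-\ii\xi l}$ of distinct characters with $a_\xi\ne0$. From $F_0*y^{(k+1)}=0$ we get $\wh{F_0}(\xi)=0$ for these $\xi$. But $y^{(k+1)}=F_0*y^{(k)}$ with $y^{(k)}$ bounded. Therefore
\[
a_\xi=\lim_{R\to\infty}\frac1R\sum_{l=1}^Ry^{(k+1)}(l)e^{\ii\xi l}=\lim_{R\to\infty}\frac{\wh{F_0}(\xi)}R\sum_{l=1}^Ry^{(k)}(l)e^{\ii\xi l}=0,
\]
a contradiction. In particular $y^{(n)}$ is not constant, and \eqref{eq:lattice} shows that $F_0^{*n}\notin\call_{(0,1]}$ for $n\le k+1$.

Finally, suppose that $F^{*n}\in\call_\Delta$ for some $n\le k+1$. By \eqref{eq:lattice}, $F^{*n}(x_j+\cdot)/g(x_j)$ converges to the measure with density $n(1+s)$, where $s(x)=\sum_ly^{(n)}(l)B_n(x-l)$. Thus $\int_t^{t+c}s(x)\,dx$ does not depend on $t$, and $s$ has period $c$. So does its $n$th distributional derivative $\sum_l\nabla^ny^{(n)}(l)\delta_l$, where $\nabla$ is the backward difference. Hence either $\nabla^ny^{(n)}=0$ or $c$ is an integer, and in both cases $\nabla^ny^{(n)}$ has an integer period $d$. Then $y^{(n)}(\cdot+d)-y^{(n)}$ is a bounded polynomial, hence a constant. The constant is $0$ because $y^{(n)}$ is bounded. This contradicts the claim.
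\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:random}]
Let $\tau'$ be an independent copy of $\tau$, so that $(F^{*\tau})^{*2}=F^{*(\tau+\tau')}$. If $F\in\cals_{loc}$, then $F$ is controlled by $F(x,x+1]$ and its only profile is $\Lambda$. The first assertion follows from Lemma \ref{lem:powers} applied to $\tau$ and $\tau+\tau'$. Clearly $(\mathrm{i})$ implies $(\mathrm{ii})$. For the remaining implications put $\rho=\sum_nn\P(\tau=n)F^{*(n-1)}$, and note that $\wh\rho=\varphi'(\wh F)$.

\medskip\noindent
{\bf $[\,(\mathrm{iii})$ implies $(\mathrm{i})\,]$}\ Let $F^{*\tau}\in\cals_{loc}$. By Lemmas \ref{lem:control} and \ref{lem:powers}, $F$ is controlled by $F^{*\tau}(x,x+1]$, and every profile satisfies $m*\rho=\Lambda$. If $F$ were concentrated on a coset of a lattice, then $m$ and $\rho$ would be purely atomic, which is impossible. So $|\wh F(\xi)|<1$ for $\xi\ne0$, and $\wh\rho$ has no zero. Wiener's theorem, applied to $(\E[\tau]m-\Lambda)*\phi$ with $\phi\in C_c(\R)$, gives $m=\Lambda/\E[\tau]$. Lemma \ref{lem:powers} with $n=1,2$ shows that $F\in\cals_{loc}$.

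\medskip\noindent
{\bf $[\,(\mathrm{ii})$ implies $(\mathrm{iii})\,]$}\ Suppose that $\varphi'(w)=0$ with $|w|<1$. We use a periodic modulation of the tail, as in \cite{W19}. Fix $s>1$, and let $F_1$ have a density proportional to $(1+\cos x)(1+x)^{-s}$ on $\R_+$. The uniform law on $[\theta-t,\theta+t]$ has characteristic function $e^{\ii\theta}(\sin t)/t$ at $\xi=1$, and these values cover the open unit disc. For small $\vep>0$ we can therefore choose a uniform law $F_2$ on an interval in $\R_+$ such that $F=\vep F_1+(1-\vep)F_2$ satisfies $\wh F(1)=w$.

This $F$ is controlled by a multiple of $x^{-s}$, with profiles $m(dy)=(1+\cos(y+\vartheta))\,dy$. Hence $F\notin\call_{loc}$. Since $\wh\rho(\pm1)=0$, we have $m*\rho=\E[\tau]\Lambda$. The generating function $\varphi^2$ of $\tau+\tau'$ also has a critical point at $w$, so the corresponding limit for $\tau+\tau'$ is $2\E[\tau]\Lambda$. Thus $F^{*\tau}\in\cals_{loc}$, and $(\mathrm{ii})$ fails.
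\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:exact}]
The upper bound is Theorem \ref{thm:upper} $(\mathrm{i})$ with $k=\lceil1/(2\alpha)\rceil$. If $\alpha<1/2$, it is attained by Theorem \ref{thm:lower} with $k=\lceil1/(2\alpha)\rceil-1$. If $\alpha\ge1/2$, the last example with $\tau\equiv2$ and $s=\alpha+2$ has index $2$. As $\alpha$ varies we obtain every index $n\ge2$, and any $F\in\cals_{loc}$ has index $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gamma}]
For $M_G<\infty$ let $G_\gamma(dx)=e^{\gamma x}G(dx)/M_G$. This tilting commutes with convolution, and the left tail of $G_\gamma$ has moments of all orders. By \cite[Theorem 2.1]{WY10}, $G\in\cals(\gamma)$ if and only if $G_\gamma\in\cals_{loc}$. By the same theorem, $G\in\call(\gamma)$ if and only if $G_\gamma\in\call_{loc}$, and in that case $G_\gamma(x+\Delta)\sim c\gamma e^{\gamma x}\ov G(x)/M_G$. Since $G^{*N}\in\cals(\gamma)$ implies $M_G<\infty$, parts $(\mathrm{i})$ and $(\mathrm{iii})$ follow from Theorem \ref{thm:upper} applied to $G_\gamma$. For $(\mathrm{ii})$, take $G(dx)$ proportional to $e^{-\gamma x}F(dx)$, where $F$ is an extremal distribution from Corollary \ref{cor:exact}.
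\end{proof}

\end{document}
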